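\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{{\bf \sc Lemma}}
\newtheorem{corollary}{{\bf \sc Corollary}}
\newtheorem{proposition}{{\bf \sc Proposition}}

\def\eproof{\hbox{\hskip3pt\vrule width4pt height8pt depth1.5pt}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ml}{\underline{\mu}}
\newcommand{\mh}{\overline{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\allowdisplaybreaks

\begin{document}

\title{The Fragility of Fast Learning with Noisy Broadcasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many rounds of noisy broadcasts are needed to compute the OR of $n$ privately held bits. A constant number suffices when the mutation rate of messages is known. Under arbitrarily slight uncertainty about mutation rates, $\log^* n\pm O(1)$ one-bit rounds are necessary and sufficient, and finishing in $r$ rounds takes messages of $\Theta(\log^{(r)}n)$ bits. In particular, the $O(\log^* n)$ rounds used by Feige and Kilian and by Newman cannot be improved.
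\end{abstract}

\thispagestyle{empty}
\setcounter{page}{0}\newpage

\section{Introduction}

We show that a large group whose members speak over a noisy channel cannot find out in a bounded number of rounds whether any one of them has news, unless the noise is very well understood. The obstacle is an identification problem. The trace left by one informed agent could equally have been left by an ordinary fluctuation in the noise.

Our setting is the noisy broadcast model of \citet{elgamal}. Each of $n$ agents holds a bit (say, whether she has seen a defect in a product). In each round every agent makes a short announcement to everyone, and each listener independently mishears each bit with some probability, which we call the mutation rate. A learner who listens to the discussion wants to know whether some agent holds a 1. That is, she wants the OR of the bits.

If the mutation rate is known, this takes a constant number of rounds. No single listener can detect one extra 1 among $n$ noisy bits, but $n$ listeners can do so by pooling their counts. \citet{fk} objected to such reliance on the exact level of noise and gave a robust protocol with $O(\log^* n)$ rounds.\footnote{Logarithms are natural, $\log^{(r)}$ is the $r$-fold iterate of $\log$, and $\log^* n$ is the least $r$ with $\log^{(r)}n\le 1$.} \citet{newman} cut the total number of broadcasts to $O(n)$, again with $O(\log^* n)$ rounds. To our knowledge it has remained open whether a robust protocol can finish in a constant number of rounds.

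We prove that it cannot. Suppose that the mutation rate of each broadcast is drawn independently from a commonly known density, whose support may be as narrow as we like. Then with fewer than $\log^* n-O(1)$ rounds, the learner does hardly better than guessing. This holds although errors are independent given the rates, no one interferes with the messages, and the agents follow the best possible protocol. It therefore also holds in the harsher models of Feige and Kilian and of Newman.

We also give a protocol that matches the bound up to an additive constant. The two results together yield the whole tradeoff between time and message length. For every fixed $r\ge2$, finishing in $r$ rounds requires $\Theta(\log^{(r)}n)$ bits per agent per round.

The key idea comes from \citet*{jmm}. They study a learner who hears about a state through long chains of relay. They show that a change in the state has the same effect on her data as a tiny shift in the relative mutation rates, and that a continuous prior over the rates conceals this shift. We likewise write the effect of one agent's news as a tiny change in the distribution of the rates. Two further difficulties arise in our setting. The news mimics a mutation rate above $1/2$, far outside the support of the prior, so no literal shift reproduces it. The agents can also direct their attention to whoever looks suspicious. Most of the proof deals with these two points.

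\subsection{Related Literature}

\citet{gallager} showed that $O(n\log\log n)$ broadcasts suffice to learn all $n$ bits. \citet*{gks} proved a matching lower bound, which extends to Boolean functions of linear sensitivity when the error probability must be polynomially small. With constant error and a known rate, $O(n)$ broadcasts suffice for threshold functions \citep{km} and for all symmetric functions \citep{gks}. Other lower bounds concern networks with limited range \citep*{dkmr} or the simulation of general interactive protocols \citep*{ekps}. \citet*{ghm} give fast protocols when messages are erased instead of flipped. None of this work gives a superconstant lower bound on the rounds needed for OR with constant error in our setting.

The closest result is that of \citet{gs}. Answering a question of Newman, they show that a noisy parallel \emph{decision tree} with $O(n)$ queries needs $\Omega(\log^* n)$ rounds to compute OR, and they prove more general tradeoffs between queries and rounds. A query in their model reads a single bit, whereas a broadcast can summarize everything its sender has heard. The difference matters, since their conclusion is false for broadcasts with a known rate (Lemma \ref{known} below). Our result shows that uncertainty about the rates restores it. The round-by-round recursion in our Lemma \ref{tower} is in the spirit of their argument.

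We borrow several other tools. Making each agent's plan public is a device of \citet{gks}. Replacing one distribution by another with the same low moments is a standard route to statistical lower bounds (e.g., \citealp*{lns}; \citealp{wy}). Our protocol uses ideas of Gallager, of Feige and Kilian, and of Newman. Small uncertainty about noise is also known to obstruct signal detection \citep{ts} and asymptotic agreement \citep*{acy}.

\section{The Base Model of Noisy Broadcast}\label{model}

There are agents $1,\dots,n$ and a learner, labeled $0$. Agent $i$ holds a bit $x_i$. The learner only listens, and wishes to know $f(x)$ for a given Boolean function $f$.

A \emph{protocol} has $r$ \emph{rounds} and \emph{bandwidth} $b$. In each round, each agent broadcasts $b$ bits. These may depend in any way on her own bit, on what she heard in earlier rounds, and on a random string shared by everyone. After round $r$ the learner announces a guess. The \emph{error} of the protocol is the maximum over $x$ of the probability that the guess differs from $f(x)$.

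Each broadcast $t$ of a single bit has a \emph{mutation rate} $\mu_t$. Given the rates, every other agent and the learner hear the wrong bit with probability $\mu_t$, independently across listeners and broadcasts. Listeners always know who is speaking.

We say that the rate is \emph{known} if all $\mu_t$ equal one commonly known $\mu\in(0,1/2)$. We say that rates are \emph{uncertain} if they are unobserved and drawn independently from a commonly known distribution $F$. We assume that $F$ has a continuous and strictly positive density on its support $[\ml,\mh]$, where $0<\ml<\mh<1/2$. For instance, how clearly a speaker comes across may vary a little from one utterance to the next.

This uncertainty is milder than that in earlier work. In Newman's model, errors are independent and each reception has an arbitrary error probability of at most $\mh$. A protocol that works for all such probabilities works when they are drawn from $F$. In the model of Feige and Kilian, errors occur at rate $\mh$ and an adversary may undo any of them. That adversary can reproduce our model by drawing $\mu_t$ and undoing each error in broadcast $t$ with probability $1-\mu_t/\mh$. Our lower bound thus applies to both models.

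Finally, $f$ is \emph{sensitive} to $i$ at $x$ if changing $x_i$ changes $f(x)$. The \emph{sensitivity} of $f$ is the largest number of such $i$ at any one input. OR has sensitivity $n$, attained at $x=0$.

\section{Learning from Message Frequencies}

We begin with the benchmark of a known rate and then introduce uncertainty. All proofs are in the Appendix.

\subsection{Learning with a Known Mutation Rate}

The following is in essence due to \citet{km}. We record it for comparison.

\begin{lemma}\label{known}
Suppose that the rate $\mu$ is known. For every $\varepsilon>0$ there is $b$ such that, for all $n\ge 3$, OR can be computed with error at most $\varepsilon$ in two rounds with bandwidth $b$.
\end{lemma}

Each agent announces her bit, and then reports whether she heard more 1s than expected. One true 1 raises the probability of such a report by order $1/\sqrt n$, which $n$ independent reports can detect. With bandwidth one, the same protocol takes $2b$ rounds, regardless of $n$.

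\subsection{The Impossibility of Fast Learning with Uncertain Mutation Rates}

Our main result is that nothing of this kind survives uncertainty about the rates.

\begin{proposition}\label{lower}
Suppose that rates are uncertain, and fix $\sigma\in(0,1]$ and $\varepsilon>0$. There is $c=c(F,\sigma,\varepsilon)>0$ such that the following holds for all $n$, $r\ge2$ and $b$ with
\[
1\le b\le c\log^{(r)}n .
\]
Let $x^\circ$ be an input, let $V$ be a set of at least $\sigma n$ agents, and let $x^{1}$ be obtained from $x^\circ$ by changing the bit of a uniformly random member of $V$. In any protocol with $r$ rounds and bandwidth $b$, the laws of the learner's information under $x^\circ$ and under $x^1$ are within $\varepsilon$ in total variation.

Consequently, every such protocol for a function of sensitivity at least $\sigma n$ has error at least $1/2-\varepsilon$.
\end{proposition}

The constant $c$ does not depend on $r$, so the result covers a number of rounds that grows with $n$. The width of the support of $F$ affects only $c$.

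\subsection{Why the News Is Not Identified}

We now give an informal account of Proposition \ref{lower} for OR.

Suppose that everyone announces her bit once. A listener hears a 1 from a given agent with probability $\mu_t$ if the agent holds a 0, and with probability $1-\mu_t$ if she holds a 1. One informed agent therefore raises the expected count of 1s by less than one. The sum of the rates, meanwhile, fluctuates by order $\sqrt n$. That fluctuation is common to all listeners, so pooling counts does not remove it. This is the confounding found by \citet{jmm}.

Counting is only one strategy, however. If the agents could estimate the probability of hearing a 1 from \emph{each} speaker, they would see that one of these probabilities exceeds $1/2$. We must rule out this strategy and all others.

The starting point is that the group can say only about $bn$ bits per round, so it gathers little information about a typical speaker. When that information is at most $K$, the probability of any event is close to a polynomial in the speaker's rates, of degree not much larger than $K$. A polynomial can be extrapolated. Its average at $1-\mu$ is a weighted average of its values on the support of $F$, with signed weights that are exponential in the degree. So the hypothesis ``agent $i$ has news'' is equivalent to a reweighting of $i$'s rates. The hypothesis ``someone has news'' is the average of these reweightings over the agents. If $K$ is much smaller than $\log n$, the average is nearly constant, and the hypothesis cannot be told from ``no one has news.''

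It remains to bound $K$. Information $K$ can narrow the field to a fraction of about $e^{-K}$ of the agents, and each remaining suspect can then receive about $e^{K}$ listeners' attention. Thus $K$ grows by at most one exponential per round, and reaching $\log n$ takes $\log^* n-O(1)$ rounds.

\section{Learning from Verification}

The last step of this reasoning also suggests how to learn. The agents should name suspects and have ever larger teams check them.

\subsection{A Matching Protocol}

\begin{proposition}\label{upper}
Fix $\mh<1/2$ and $\varepsilon>0$. There is $C$ such that, whenever $r\ge2$ and $\log^{(r)}n\ge C$, OR can be computed in $r$ rounds with error at most $\varepsilon$. Each agent broadcasts at most $C\log^{(r)}n$ bits in the first round and at most one bit thereafter. The protocol works for all independent errors with probabilities at most $\mh$.
\end{proposition}

Everyone hears the first round, so a team can check a suspect without her speaking again. The protocol spends one round per exponential because a team names its suspect and checks her in the same round.

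\subsection{The Number of Rounds}

\begin{corollary}\label{rounds}
Require error at most $1/3$.
\begin{enumerate}
\item With uncertain rates, or in Newman's model, the least bandwidth with which OR can be computed in a fixed number $r\ge2$ of rounds is $\Theta(\log^{(r)}n)$.
\item In the same two models, the least number of rounds in which OR can be computed with bandwidth one is $\log^*n\pm O(1)$.\footnote{This is unchanged if one of the agents must find the answer in place of the learner. An agent can pass the answer to the learner in $O(1)$ more rounds, and in Proposition \ref{upper} any agent can do the learner's job.}
\item These lower bounds hold for every nonconstant symmetric function, and they hold in the model of Feige and Kilian.
\end{enumerate}
\end{corollary}

With the upper bound of \citet{fk}, it follows that OR takes $\Theta(\log^*n)$ rounds in their model.

\section{Concluding Remarks}

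We have found the number of rounds needed to compute OR over a broadcast channel with uncertain noise. It is bounded when the rate is known, and it is $\log^*n\pm O(1)$ under any fixed amount of uncertainty of the kind we consider. Counting messages is fast but fragile, and once it fails, repeated verification is the best that the group can do.

Two features of the model are used in the proof. First, rates are drawn afresh for each broadcast, so a speaker cannot calibrate the channel with a test message. Second, bandwidth is limited for each agent. We have not determined whether the same tradeoff holds when only the total number of broadcasts is limited and a few agents may speak at great length.

\begin{thebibliography}{99}\small

\bibitem[Acemoglu et~al.(2016)Acemoglu, Chernozhukov, and Yildiz]{acy}
Acemoglu, D., V.~Chernozhukov, and M.~Yildiz. 2016. ``Fragility of Asymptotic Agreement under Bayesian Learning.'' \emph{Theoretical Economics} 11: 187--225.

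\bibitem[Dutta et~al.(2015)Dutta, Kanoria, Manjunath, and Radhakrishnan]{dkmr}
Dutta, C., Y.~Kanoria, D.~Manjunath, and J.~Radhakrishnan. 2015. ``How Hard is Computing Parity with Noisy Communications?'' arXiv:1502.02290.

\bibitem[Efremenko et~al.(2021)Efremenko, Kol, Paramonov, and Saxena]{ekps}
Efremenko, K., G.~Kol, D.~Paramonov, and R.~Saxena. 2021. ``Tight Bounds for General Computation in Noisy Broadcast Networks.'' ECCC Report TR21-160.

\bibitem[El~Gamal(1987)]{elgamal}
El~Gamal, A. 1987. Problem presented at the 1984 workshop on Specific Problems in Communication and Computation. In \emph{Open Problems in Communication and Computation}, ed.\ T.~Cover and B.~Gopinath, 60--62. Springer.

\bibitem[Feige and Kilian(2000)]{fk}
Feige, U., and J.~Kilian. 2000. ``Finding OR in a Noisy Broadcast Network.'' \emph{Information Processing Letters} 73: 69--75.

\bibitem[Gallager(1988)]{gallager}
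Gallager, R. 1988. ``Finding Parity in a Simple Broadcast Network.'' \emph{IEEE Transactions on Information Theory} 34: 176--180.

\bibitem[Goyal et~al.(2008)Goyal, Kindler, and Saks]{gks}
Goyal, N., G.~Kindler, and M.~Saks. 2008. ``Lower Bounds for the Noisy Broadcast Problem.'' \emph{SIAM Journal on Computing} 37: 1806--1841.

\bibitem[Goyal and Saks(2010)]{gs}
Goyal, N., and M.~Saks. 2010. ``Rounds vs.\ Queries Tradeoff in Noisy Computation.'' \emph{Theory of Computing} 6: 113--134.

\bibitem[Grossman et~al.(2018)Grossman, Haeupler, and Mohanty]{ghm}
Grossman, O., B.~Haeupler, and S.~Mohanty. 2018. ``Algorithms for Noisy Broadcast under Erasures.'' arXiv:1808.00838.

\bibitem[Jackson et~al.(2026)Jackson, Malladi, and McAdams]{jmm}
Jackson, M.~O., S.~Malladi, and D.~McAdams. 2026. ``The Fragility of Social Learning with Noisy Messages.'' arXiv:2608.18283.

\bibitem[Kushilevitz and Mansour(1998)]{km}
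Kushilevitz, E., and Y.~Mansour. 1998. ``Computation in Noisy Radio Networks.'' \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Lepski et~al.(1999)Lepski, Nemirovski, and Spokoiny]{lns}
Lepski, O., A.~Nemirovski, and V.~Spokoiny. 1999. ``On Estimation of the $L_r$ Norm of a Regression Function.'' \emph{Probability Theory and Related Fields} 113: 221--253.

\bibitem[Newman(2004)]{newman}
Newman, I. 2004. ``Computing in Fault Tolerance Broadcast Networks.'' \emph{Proceedings of the IEEE Conference on Computational Complexity}, 113--122.

\bibitem[O'Donnell(2014)]{odonnell}
O'Donnell, R. 2014. \emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem[Tandra and Sahai(2008)]{ts}
Tandra, R., and A.~Sahai. 2008. ``SNR Walls for Signal Detection.'' \emph{IEEE Journal of Selected Topics in Signal Processing} 2: 4--17.

\bibitem[Wu and Yang(2016)]{wy}
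Wu, Y., and P.~Yang. 2016. ``Minimax Rates of Entropy Estimation on Large Alphabets via Best Polynomial Approximation.'' \emph{IEEE Transactions on Information Theory} 62: 3702--3720.

\end{thebibliography}

\section*{Appendix A: Proofs}

\noindent{\bf Proof of Lemma \ref{known}:}

In round one, each agent broadcasts her bit $b$ times. For each $a\le b$, agent $j$ counts the 1s among the $a$th bits that she heard from the other $n-1$ agents. In round two she reports whether this count exceeds $w=\lfloor\mu(n-1)\rfloor$. Given $x$, the $nb$ reports are independent.

Let $\pi$ be the probability that a report is 1 when $x=0$. The probability is nondecreasing in $x$. If some agent other than $j$ holds a 1, then for $j$'s reports it is at least
\[
\pi+(1-2\mu)\Pr(\mathrm{Bin}(n-2,\mu)=w)\ \ge\ \pi+c_\mu/\sqrt n
\]
for some $c_\mu>0$, because $w$ is a mode of this binomial law. So the number of 1s that the learner hears in round two has a known mean when $x=0$, and its mean is larger by $\Omega(b\sqrt n)$ when $x\ne0$. Its variance is at most $nb/4$. By Chebyshev's inequality, a threshold test has error $O(1/b)$.\eproof

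\bigskip

\noindent{\bf Proof of Proposition \ref{lower}:}

Each agent can add $x_i^\circ$ to her bit modulo 2, so we may take $x^\circ=0$. Fix $\gamma>0$ with $\gamma+\sqrt{2\gamma}<\varepsilon$. The letter $C$ denotes constants that depend only on $F$, $\sigma$ and $\gamma$, and may change from line to line. The constant $c$ is chosen last. All $o(1)$ terms are uniform over protocols.

Let $k=rb$ and $\lambda_\ell=\log^{(r+1-\ell)}n$, so that $\lambda_{\ell+1}=e^{\lambda_\ell}$ and $\lambda_r=\log n$. Since $1\le b\le c\lambda_1$, a small $c$ makes $\lambda_1$ and $n$ as large as we wish. Since $\lambda_{\ell+1}\ge2\lambda_\ell$, we have $\ell b\le2c\lambda_{\ell-1}$ for $2\le \ell\le r$. Hence, for any given $C$ and small enough $c$,
\begin{equation}\label{scales}
C^{\ell b}\le\lambda_\ell^{1/100}\quad(2\le\ell\le r),\qquad k\le\log\log n .
\end{equation}

We proceed in five steps. First, we construct the weights. Second, we make the conversation public. Third, we define the information gathered about a speaker. Fourth, we bound this information. Fifth, we use the weights to conceal the news.

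\medskip
\noindent\emph{Step 1: Weights that imitate a change of bit.}

\begin{lemma}\label{weights}
There is $C_0\ge1$, depending only on $F$, such that for every $d\ge1$ some function $\psi$ on $[\ml,\mh]$ has $|\psi|\le C_0^d$ and
\[
\int\psi(\mu)\,\mu^a\,dF(\mu)=\int(1-\mu)^a\,dF(\mu)\qquad(a=0,\dots,d).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{weights}:}
Let $P_0,P_1,\dots$ be the Legendre polynomials, orthonormal for Lebesgue measure on $[\ml,\mh]$. Their three-term recurrence gives $|P_a|\le C^{a+1}$ on $[0,1]$, with $C$ depending only on the interval. Put
\[
\psi(\mu)=\frac1{F'(\mu)}\sum_{a=0}^dP_a(\mu)\int P_a(1-\nu)\,dF(\nu).
\]
Then $\int\psi P_a\,dF=\int P_a(1-\nu)\,dF(\nu)$ for $a\le d$, and the identity follows by linearity. The bound holds because $F'$ is bounded away from zero.\eproof

\medskip
From now on, $\rho=4C_0$.

\medskip
\noindent\emph{Step 2: A public transcript.}

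Let $T_i$ be the set of the $k$ broadcasts of agent $i$, and let $T_S=\bigcup_{i\in S}T_i$. The bit sent in $t\in T_i$ can be written as $\alpha_t\oplus\beta_tx_i$. Here the \emph{plan} $(\alpha_t,\beta_t)$ depends only on the shared string and on what $i$ heard in earlier rounds.

We generate the receptions as follows. For $t\in T_i$, put $p_t=\mu_t$ if $x_i=0$ and $p_t=1-\mu_t$ if $x_i=1$. Given $p$, draw independent bits $y^j_t$ with mean $p_t$, for all $t$ and $j=0,\dots,n$. Separately, draw independent rates $\mu'_t$ from $F$ and, given these, independent bits $N^j_t$ with mean $\mu'_t$. Listener $j$ hears $\alpha_t\oplus y^j_t$ if $\beta_t=1$, and $\alpha_t\oplus N^j_t$ if $\beta_t=0$. Each plan is determined before the variables indexed by $t$ are used, so this has the same law as the original process.

The shared string and $N$ have a law that does not depend on $x$, and they are independent of $(\mu,y)$. We fix them. Our bounds are uniform in their values.

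Let $\tau_\ell$ list all plans of rounds $1,\dots,\ell$, and put $\tau=\tau_r$. Then $\tau_1$ is constant. The $2b$ bits that agent $j$ contributes to $\tau_\ell$ in round $\ell$ are a function of $\tau_{\ell-1}$ and of the coordinates of $y^j$ from earlier rounds. The learner's information is a function of $(\tau,y^0)$, and $y^0$ is independent of $\tau$ given $p$.

Given $\tau_\ell$, define the \emph{cell} $A_j^\ell$ as the set of values of $y^j$ for which $j$ responds to each earlier part of $\tau_\ell$ with the plans that it records for her. A given value of $\tau_\ell$ occurs exactly when $y^j\in A_j^\ell$ for all $j\ge1$. Its probability given $p$ is therefore
\begin{equation}\label{product}
P_p(\tau_\ell)=\prod_{j=1}^nL(A_j^\ell;p),\qquad L(A;p)=\sum_{y\in A}\prod_tp_t^{y_t}(1-p_t)^{1-y_t}.
\end{equation}
These polynomials are defined for complex $p$ as well, and $L$ is affine in each coordinate. The cell $A_j^1$ is the whole space, and $A_j^\ell$ depends on at most $\ell b$ coordinates from each $T_i$. Given $\tau_{\ell-1}$, the possible values of $A_j^\ell$ form a partition $\cC_j^\ell$ of $A_j^{\ell-1}$ into at most $4^b$ nonempty sets. Under $P_p$, the cells $A_1^\ell,\dots,A_n^\ell$ are independent given $\tau_{\ell-1}$.

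We will use the following comparison. If $p$ and $p'$ have entries in $[\ml,\mh]$ and differ in at most $s$ of the coordinates on which $A$ depends, then
\begin{equation}\label{compare}
\ml^{\,s}L(A;p)\le L(A;p')\le\ml^{-s}L(A;p).
\end{equation}

\medskip
\noindent\emph{Step 3: The information gathered about a speaker.}

Let $U$ be a uniformly random subset of $V$ of size $m=\lfloor n^{0.04}\rfloor$, and let $I$ be a uniformly random member of $U$. These are independent of the rates. Write $\Pr_0$ and $\E_0$ for the law when $x=0$. Write $\Pr_1$ and $\E_1$ for the law when agent $I$ alone holds a 1. Define the box
\[
\cB=\{p:\ p_t\in[\ml,\mh]\text{ for }t\in T_U,\ \ p_t=\mu_t\text{ for }t\notin T_U\}.
\]

Let $S\subset U$ have one or two members. Call $z\in\mathbb C^{T_S}$ \emph{admissible} if $|z_t|\le\rho$ for all $t$. Let $p[z]$ be $p$ with its coordinates in $T_S$ replaced by $z$. Define
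\[
u(A;p,z)=\frac{L(A;p[z])}{L(A;p)}-1,\qquad
W_S^\ell=\sup_{p,\,z}\ \sum_{j=1}^n\sum_{A\in\cC_j^\ell}\frac{L(A;p)}{L(A_j^{\ell-1};p)}\,|u(A;p,z)|^2
\]
for $2\le\ell\le r$, where the supremum is over $p\in\cB$ and admissible $z$. We write $W_i^\ell$ when $S=\{i\}$. The variable $W_S^\ell$ is a function of $\tau_{\ell-1}$, $U$, and the rates \emph{outside} $T_U$. The supremum over $\cB$ is taken for the sake of this last property.

We have $1+u(A;p,z)=\E_p[w(y)\mid y\in A]$, where
\[
w(y)=\prod_{t\in T_S}\Big(\frac{z_t}{p_t}\Big)^{y_t}\Big(\frac{1-z_t}{1-p_t}\Big)^{1-y_t}
\]
and $\E_p$ denotes expectation given $p$. Coordinates on which $A$ does not depend average out. So $|w|\le C^k$, and $|u(A;p,z)|\le C^{\ell b}$ for $A\in\cC_j^\ell$.

\begin{lemma}\label{ltwo}
Fix $U$ and the rates outside $T_U$.
\begin{enumerate}
\item Let $p\in\cB$, let $z$ be admissible, and put $\Lambda_\ell=P_{p[z]}(\tau_\ell)/P_p(\tau_\ell)$. For every $K\ge0$,
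\[
\E_p\big[\,|\Lambda_\ell|^2\,\one\{W_S^2+\dots+W_S^\ell\le K\}\big]\le e^{4K}.
\]
\item For distinct $i,i'\in U$, we have $W^\ell_{\{i,i'\}}\le C^k(W_i^\ell+W_{i'}^\ell)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{ltwo}:}
For part 1, let $u_j^\ell=u(A_j^\ell;p,z)=\E_p[w(y^j)-1\mid\tau_\ell]$. This is a martingale in $\ell$ with $u_j^1=0$, and $\Lambda_\ell=\prod_j(1+u_j^\ell)$ by (\ref{product}). Put
\[
\phi(u)=|1+u|^2+|u|^2=1+2\,\mathrm{Re}\,u+2|u|^2\ \ge\ \tfrac12 .
\]
With $\omega_j=\E_p[|u_j^\ell|^2\mid\tau_{\ell-1}]$, we obtain
\[
\E_p[\phi(u_j^\ell)\mid\tau_{\ell-1}]\le\phi(u_j^{\ell-1})+2\omega_j\le\phi(u_j^{\ell-1})e^{4\omega_j}.
\]
The $u_j^\ell$ are independent given $\tau_{\ell-1}$, and $\sum_j\omega_j\le W_S^\ell$. Thus
\[
\exp\big(-4(W_S^2+\dots+W_S^\ell)\big)\prod_j\phi(u_j^\ell)
\]
is a supermartingale that starts at 1. Since $|\Lambda_\ell|^2\le\prod_j\phi(u_j^\ell)$, part 1 follows.

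For part 2, write $z=(z',z'')$ for the parts of $z$ on $T_i$ and $T_{i'}$. The difference $L(A;p[z])-L(A;p[z''])$ is affine in each coordinate of $z''$. By interpolation it equals
\[
\sum_{p'}\kappa_{p'}\big(L(A;p'[z'])-L(A;p')\big).
\]
Here $p'$ runs over the $2^k$ points of $\cB$ obtained from $p$ by setting each coordinate in $T_{i'}$ to $\ml$ or $\mh$, and $|\kappa_{p'}|\le((1+\rho)/(\mh-\ml))^k$. By (\ref{compare}),
\[
|u(A;p,z)|\le|u(A;p,z'')|+C^k\sum_{p'}|u(A;p',z')| .
\]
Again by (\ref{compare}), the ratio $L(A;p)/L(A_j^{\ell-1};p)$ is at most $C^k$ times the same ratio at $p'$. Squaring, applying the Cauchy--Schwarz inequality, and summing over $j$ and $A$ gives part 2.\eproof

\medskip
\noindent\emph{Step 4: Little information is gathered.}

We first bound the information when no one has news.

\begin{lemma}\label{budget}
For $2\le\ell\le r$ and $K>0$, we have $\Pr_0(W_I^\ell>K)\le C^{\ell b}/K+n^{-1/4}$.
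\end{lemma}

\noindent{\bf Proof of Lemma \ref{budget}:}
Put $\kappa=\ell b\le\log\log n$, and ignore broadcasts from round $\ell$ onward, so that each agent has at most $\kappa$ broadcasts. Under $\Pr_0$, the pair $(U,I)$ is independent of $(\mu,\tau)$. Let $\mathcal A$ be the list of the \emph{parents} $A_j^{\ell-1}$ and the \emph{children} $A\in\cC_j^\ell$, over all $j$. It has at most $n(4^b+1)=n^{1+o(1)}$ entries.

We expand around the true rates. Put $\chi_t=(y_t-\mu_t)/(\mu_t(1-\mu_t))$ and $\chi_Q=\prod_{t\in Q}\chi_t$. Under $P_\mu$ the $\chi_t$ are independent, have mean zero, and satisfy $|\chi_t|\le1/\ml$. The likelihood ratio of $p_t$ to $\mu_t$ is $1+(p_t-\mu_t)\chi_t$. So for $A\in\mathcal A$,
\begin{equation}\label{expand}
L(A;p)=\sum_Qa_Q\prod_{t\in Q}(p_t-\mu_t),\qquad a_Q=\E_\mu[\one_A\chi_Q].
\end{equation}
Write $\theta=L(A;\mu)$ and $\bar\theta=\max\{\theta,n^{-4}\}$.

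Bonami's inequality \citep[Chapter 9]{odonnell} says that a multilinear polynomial of degree $s$ in independent uniform signs has $L^q$ norm at most $(q-1)^{s/2}$ times its $L^2$ norm, for $q\ge2$. Let $R=\sum_{|Q|=s}a_Q\chi_Q$. By Jensen's inequality, replacing each $\chi_t$ by its difference from an independent copy does not decrease $\|R\|_q$. These differences are symmetric and bounded by $2/\ml$. Multiplying them by independent signs and applying Bonami's inequality to the signs gives
\[
\|R\|_q\le(2\sqrt q/\ml)^s\Big(\sum_{|Q|=s}a_Q^2\Big)^{1/2}.
\]
By H\"older's inequality, $\sum_{|Q|=s}a_Q^2=\E_\mu[\one_AR]\le\theta^{1-1/q}\|R\|_q$. Taking $q=\log n$, we get
\[
\sum_{|Q|=s}a_Q^2\le e^8\,\bar\theta^2\,(4\log n/\ml^2)^s .
\]
Say that $Q$ has \emph{width} $h$ if its broadcasts come from exactly $h$ agents. Then $|Q|\le h\kappa$, and so for $h\ge1$,
\begin{equation}\label{level}
\sum_{Q\text{ of width }h}a_Q^2\le\bar\theta^2D^h,\qquad D=2e^8(4\log n/\ml^2)^\kappa=n^{o(1)}.
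\end{equation}

Define
\[
v_i(A)=\frac1{\bar\theta}\sum_{\emptyset\ne Q\subset T_i}|a_Q|,\qquad
\eta(A)=\frac1{\bar\theta}\sum_{Q\subset T_U\text{ of width at least }2}|a_Q| .
\]
Condition on $(\mu,\tau_{\ell-1})$. Any $h$ given agents all lie in $U$ with probability at most $(m/|V|)^h$, and $T_U$ has at most $(2^\kappa m)^h$ subsets of width $h$. By the Cauchy--Schwarz inequality and (\ref{level}), the part of $\eta(A)$ of width $h$ has second moment at most $(2^\kappa m^2D/|V|)^h\le n^{-0.9h}$. Minkowski's inequality then bounds the second moment of $\eta(A)$. Also $\sum_iv_i(A)^2\le2^\kappa D$ by (\ref{level}). Hence, averaging over $U$,
\begin{equation}\label{cross}
\E\,\eta(A)^2\le4n^{-1.8},\qquad
\E\sum_{i\ne i'\in U}v_i(A)^2v_{i'}(A)^2\le(2^\kappa mD/|V|)^2\le n^{-1.8}.
\end{equation}

Let $\mathcal G$ be the event that
\begin{enumerate}
\item[(a)] every parent has $\theta\ge n^{-2}$;
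\item[(b)] $\sum_{A\in\mathcal A}\eta(A)^2\le n^{-0.4}$; and
\item[(c)] for each $A\in\mathcal A$, at most one $i\in U$ has $v_i(A)>n^{-0.1}$.
\end{enumerate}
Given the other agents' $y$'s, the transcript is determined by $j$'s own plans, and the possible values of $A_j^{\ell-1}$ partition the space of $y^j$ into at most $4^\kappa$ sets. So (a) fails with probability at most $n4^\kappa n^{-2}$. By (\ref{cross}) and Markov's inequality, each of (b) and (c) fails with probability at most $n^{-0.4+o(1)}$. Thus $\Pr_0(\mathcal G)\ge1-n^{-1/4}$.

Suppose that $\mathcal G$ holds, and take $A\in\mathcal A$ and $p\in\cB$. Let $p^*$ agree with $p$ on the broadcasts of the exceptional agent in (c), if there is one, and with $\mu$ elsewhere. By (\ref{expand}),
\[
|L(A;p)-L(A;p^*)|\le\bar\theta\,(mn^{-0.1}+\eta(A))\le2n^{-0.06}\,\bar\theta .
\]
By (\ref{compare}), $L(A;p^*)$ is within a factor $\ml^{-\kappa}=n^{o(1)}$ of $\theta$. It follows that
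\begin{equation}\label{sandwich}
L(A;p)\le2\ml^{-\kappa}\bar\theta,\qquad\text{and}\qquad L(A;p)\ge\tfrac12\ml^{\kappa}\theta\ \text{ if }\theta\ge n^{-4}.
\end{equation}
Moreover, for $i\in U$ and admissible $z\in\mathbb C^{T_i}$, (\ref{expand}) gives
\[
|L(A;p[z])-L(A;p)|\le2(1+\rho)^\kappa\,\bar\theta\,(v_i(A)+\eta(A)).
\]

Consider now a child $A\in\cC_j^\ell$. If $\theta\ge n^{-4}$, then $|u(A;p,z)|\le C^\kappa(v_i(A)+\eta(A))$. In that case (a) and (\ref{sandwich}) also show that $L(A;p)/L(A_j^{\ell-1};p)$ is at most $C^\kappa$ times the same ratio at $\mu$. If $\theta<n^{-4}$, then the ratio is at most $C^\kappa n^{-2}$ by (a) and (\ref{sandwich}), while $|u|\le C^\kappa$. Summing over children and using (b), we find that on $\mathcal G$, for all $i\in U$,
\[
W_i^\ell\le C^\kappa(1+Y_i),\qquad Y_i=\E_\mu\Big[\sum_{j=1}^nv_i(A_j^\ell)^2\ \Big|\ \tau_{\ell-1}\Big].
\]

It remains to bound the mean of $Y_I$. Let $\mathrm{KL}_i(A)$ be the Kullback--Leibler divergence of the law of $(y_t)_{t\in T_i}$ given $A$ from its unconditional law, both under $P_\mu$. Since $a_Q/\theta=\E_\mu[\chi_Q\mid A]-\E_\mu\chi_Q$ for $Q\neq\emptyset$, Pinsker's inequality gives $v_i(A)^2\le C^\kappa\mathrm{KL}_i(A)$. Divergence from a product measure is superadditive, so $\sum_i\mathrm{KL}_i(A)\le\log(1/L(A;\mu))$. By (\ref{product}),
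\[
\sum_i\E_\mu Y_i\le C^\kappa\,\E_\mu\log\frac1{P_\mu(\tau_\ell)}\le C^\kappa\cdot2\kappa n ,
\]
because $\tau_\ell$ consists of $2\kappa n$ bits. The agent $I$ is uniform on $V$ and $|V|\ge\sigma n$, so $\E_0Y_I\le C^\kappa$. Markov's inequality completes the proof.\eproof

\medskip
We next transfer the bound to the case in which agent $I$ has news. For $i\in U$ and $S\subset U$, define
\[
G_i=\big\{W_i^2+\dots+W_i^r\le(\log n)^{1/10}\big\},\qquad G_S=\bigcap_{i\in S}G_i .
\]

\begin{lemma}\label{tower}
$\Pr_1(G_I)\ge1-\gamma$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{tower}:}
Let $C_1$ be the constant in Lemma \ref{budget}. Put $H_1=0$ and, for $2\le\ell\le r$,
\[
K_\ell=\gamma^{-2}4^\ell C_1^{\ell b}e^{4H_{\ell-1}},\qquad H_\ell=H_{\ell-1}+K_\ell .
\]
We claim that $H_\ell\le\lambda_\ell^{1/10}$. If this holds for $\ell-1$, then $4H_{\ell-1}\le\lambda_{\ell-1}/100$, because $\lambda_{\ell-1}$ is large. So $K_\ell\le\lambda_\ell^{1/50}$ by (\ref{scales}), and the claim follows for $\ell$. In particular, $H_r\le(\log n)^{1/10}$.

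Let $B_\ell$ be the event that $\ell$ is the first index with $W_I^\ell>K_\ell$. Given $(U,I,\mu)$, this event is determined by $\tau_{\ell-1}$, and on it $W_I^2+\dots+W_I^{\ell-1}\le H_{\ell-1}$. Given $(U,I,\mu)$, the likelihood ratio of $\tau_{\ell-1}$ under $\Pr_1$ relative to $\Pr_0$ is $\Lambda_{\ell-1}$, with $p=\mu$ and the admissible point $z=(1-\mu_t)_{t\in T_I}$. The Cauchy--Schwarz inequality and Lemmas \ref{ltwo} and \ref{budget} give
\[
{\Pr}_1(B_\ell)=\E_0[\Lambda_{\ell-1}\one_{B_\ell}]
\le e^{2H_{\ell-1}}\big(C_1^{\ell b}/K_\ell+n^{-1/4}\big)^{1/2}
\le\gamma2^{-\ell}+e^{2H_r}n^{-1/8}.
\]
The sum over $2\le\ell\le r$ is at most $\gamma/2+o(1)$. If no $B_\ell$ occurs, then $G_I$ does.\eproof

\medskip
\noindent\emph{Step 5: The rates conceal the news.}

Take $\psi$ from Lemma \ref{weights} with $d=\lceil\sqrt{\log n}\,\rceil$, and put $\Psi_S=\prod_{t\in T_S}\psi(\mu_t)$. By (\ref{scales}), $|\Psi_{\{i\}}|\le C_0^{dk}=n^{o(1)}$. Given $U$ and $S\subset U$, write $\E_S$ for expectation when exactly the agents in $S$ hold a 1.

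\begin{lemma}\label{extrapolate}
Uniformly over $U$, over $S\subset U$ with one or two members, and over functions $g$ of $(\tau,y^0)$ with values in $[0,1]$,
\[
\E_0[\,g\,\one_{G_S}\Psi_S\mid U]=\E_S[\,g\,\one_{G_S}\mid U]+o(1).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{extrapolate}:}
Fix all rates outside $T_S$, and let $p\in\cB$ agree with them. Then $G_S$ is a fixed set of transcripts. Consider the polynomial
\[
\Phi(z)=\sum_{\tau\in G_S}\sum_{y^0}g(\tau,y^0)\,P_{p[z]}(\tau)\,L(\{y^0\};p[z])
=\E_p\big[g\,\one_{G_S}\Lambda_r\,w(y^0)\big],\qquad z\in\mathbb C^{T_S}.
\]
The two conditional expectations to be compared are the averages of $\Psi_S\,\Phi((\mu_t)_{t\in T_S})$ and of $\Phi((1-\mu_t)_{t\in T_S})$ over independent draws $\mu_t$ from $F$.

On $G_S$ we have $\sum_\ell W_S^\ell\le2C^k(\log n)^{1/10}$, by part 2 of Lemma \ref{ltwo}. By part 1 of that lemma and (\ref{scales}), every admissible $z$ satisfies
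\[
|\Phi(z)|\le C^k\exp\big(4C^k(\log n)^{1/10}\big)\le M,\qquad M=\exp\big((\log n)^{1/5}\big).
\]
By Cauchy's estimate, the coefficient in $\Phi$ of the monomial $\prod_tz_t^{a_t}$ has modulus at most $M\rho^{-|a|}$, where $|a|=\sum_ta_t$.

For this monomial the two averages are $\prod_t\int\psi\mu^{a_t}dF$ and $\prod_t\int(1-\mu)^{a_t}dF$. They are equal if all $a_t\le d$. In any case, each factor has modulus at most $C_0^{a_t}$: it is at most 1 if $a_t\le d$, and at most $C_0^d$ otherwise. There are at most $2k$ variables, and $\rho=4C_0$. So the two averages of $\Phi$ differ by at most
\[
2M\sum_{|a|>d}4^{-|a|}\le2M\,2^{-d}\sum_a2^{-|a|}\le2M\,2^{-d}\,4^k=o(1).
\]
Averaging over the rates outside $T_S$ proves the lemma.\eproof

\medskip
To finish the proof of the proposition, define the average weight
\[
X=\frac1m\sum_{i\in U}\Psi_{\{i\}}\one_{G_i}.
\]
Lemmas \ref{tower} and \ref{extrapolate}, with $g=1$, give $\E_0X\ge1-\gamma-o(1)$. In $\E_0X^2$, the diagonal terms contribute at most $n^{o(1)}/m=o(1)$. For $i\ne i'$, Lemma \ref{extrapolate} with $S=\{i,i'\}$ shows that the expectation of $\Psi_{\{i\}}\Psi_{\{i'\}}\one_{G_i}\one_{G_{i'}}$ is within $o(1)$ of a probability. Hence $\E_0X^2\le1+o(1)$, and
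\[
\E_0(X-1)^2\le2\gamma+o(1).
\]
For any function $g$ of $(\tau,y^0)$ with values in $[0,1]$, Lemma \ref{extrapolate} gives $\E_1[g\one_{G_I}]=\E_0[gX]+o(1)$. Therefore
\[
|\E_1g-\E_0g|\le{\Pr}_1(G_I^c)+\E_0|X-1|+o(1)\le\gamma+\sqrt{2\gamma}+o(1)\le\varepsilon .
\]
Averaging over the shared string and $N$ gives the bound on total variation.

Finally, suppose that $f$ is sensitive at $x^\circ$ to every member of $V$, and that the protocol has error $e$. The learner guesses $f(x^\circ)$ with probability at least $1-e$ under $x^\circ$, and at most $e$ under $x^1$. So $1-2e\le\varepsilon$.\eproof

\bigskip

\noindent{\bf Proof of Proposition \ref{upper}:}

Fix the error probabilities. Let $\Delta=1/2-\mh$, $B=24/\Delta^2$, and $\lambda_\ell=\log^{(r+1-\ell)}n$. By hypothesis we may assume that $\lambda_1$ exceeds any given constant.

Let $s_{r+1}$ be the least power of two that is at least $n$. For $\ell=r,\dots,1$, let $q_\ell$ be the least power of two that is at least $B\log s_{\ell+1}$, and let $s_\ell=q_\ell^2$. Downward induction gives $\lambda_\ell\le q_\ell\le8B\lambda_\ell$. Thus $s_\ell<s_{\ell+1}$ and $s_\ell\le n$ for $\ell\le r$, and
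\begin{equation}\label{hoeff}
\exp(-\Delta^2q_\ell/8)\le s_{\ell+1}^{-3}.
\end{equation}

For $2\le\ell\le r$, divide the agents into consecutive \emph{blocks} of $s_\ell$ agents, the last of which may be shorter. Each block of level $\ell$ lies in one block of level $\ell+1$ when $\ell<r$. Assign to each block of level $\ell$ a \emph{team} of $q_\ell$ \emph{checkers} and $q_\ell$ \emph{namers}. All teams at all levels can be taken disjoint, since they need at most $\sum_\ell4n/q_\ell\le n$ agents. Give the members of each block distinct \emph{codewords} of length $q_\ell$, at pairwise Hamming distance at least $q_\ell/4$. Random words have this property with probability at least $1-q_\ell^4e^{-q_\ell/8}>0$.

In round one, each agent broadcasts her bit $q_1$ times, and everyone estimates each bit by majority. An agent uses the true value of her own bit. By Hoeffding's inequality and (\ref{hoeff}), each estimate is wrong with probability at most $\delta=s_2^{-3}$.

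In round $\ell\ge2$, only the teams of level $\ell$ speak. Each team member has a \emph{suspect}, who is an agent in the team's block, or has none. A checker broadcasts her own estimate of her suspect's bit. The $a$th namer broadcasts the $a$th bit of her suspect's codeword. A member without a suspect broadcasts 0. A listener \emph{accepts} a block if more than half of the bits that she hears from its checkers are 1. She \emph{decodes} the block to an agent whose codeword is nearest to what she hears from its namers.

At level 2, a member's suspect is the first agent in the block whose bit she estimates to be 1. At level $\ell>2$, she finds the first sub-block of level $\ell-1$ that she accepts, and her suspect is the agent to whom she decodes it. The learner guesses 1 if she accepts some block of level $r$.

What the checkers of level $\ell>2$ heard in round one affects nothing before round $\ell$. Their estimates are therefore independent of each other and of all suspects of level $\ell$.

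Consider first a block of level $\ell$ in which all bits are 0. Its checkers broadcast 1 independently, each with probability at most $s_2\delta\le\Delta/2$. (For $\ell>2$, this is conditional on the suspects.) A listener outside the team thus hears 1 from each checker with probability at most $1/2-\Delta/2$. By Hoeffding's inequality and (\ref{hoeff}), she accepts the block with probability at most $s_{\ell+1}^{-3}$. In particular, if $x=0$, the learner errs with probability at most $s_{r+1}^{-2}$.

Now let $i^*$ be the first agent who holds a 1. Let $E_\ell$ be the event that, in the team of the level-$\ell$ block containing $i^*$, all but at most $\Delta q_\ell/16$ members have $i^*$ as their suspect. At level 2, a member fails to do so with probability at most $s_2\delta$. Markov's inequality gives $\Pr(E_2^c)\le32/(\Delta s_2^2)$.

Condition on suspects of level $\ell$ for which $E_\ell$ holds, and consider a listener outside the team. From the checkers whose suspect is $i^*$, she hears independent bits whose sum has mean at least
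\[
q_\ell(1-\Delta/16)(1-\delta)(1/2+\Delta)\ge q_\ell(1/2+\Delta/2).
\]
So she fails to accept the block with probability at most $s_{\ell+1}^{-3}$. Next take a codeword that differs from that of $i^*$ in $h\ge q_\ell/4$ positions. At least $h(1-\Delta/4)$ of these positions belong to namers whose suspect is $i^*$. The number of them in which she hears the bit of $i^*$'s codeword has mean at least $h(1/2+\Delta/2)$. So the other codeword is at least as near with probability at most $e^{-\Delta^2h/2}\le s_{\ell+1}^{-3}$.

All blocks that precede the one containing $i^*$ contain only 0s. For $\ell<r$, it follows that the probability that $E_\ell$ holds while a given member of the next team does not suspect $i^*$ is at most $(s_{\ell+1}+1+s_\ell)s_{\ell+1}^{-3}\le3s_{\ell+1}^{-2}$. Markov's inequality gives $\Pr(E_\ell\setminus E_{\ell+1})\le96/(\Delta s_{\ell+1}^2)$. The learner therefore errs with probability at most
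\[
s_{r+1}^{-3}+\frac{96}{\Delta}\sum_{\ell=2}^rs_\ell^{-2}.
\]
The $s_\ell$ are increasing powers of two, so this is at most $\varepsilon$ when $\lambda_1$ is large.\eproof

\bigskip

\noindent{\bf Proof of Corollary \ref{rounds}:}

Suppose that a symmetric function changes value between inputs with $w$ and $w+1$ ones. Its sensitivity is then at least $\max\{n-w,w+1\}\ge n/2$. Apply Proposition \ref{lower} with $\sigma=1/2$ and $\varepsilon=1/10$. A protocol with $r\ge2$ rounds and error at most $1/3$ must have $b>c\log^{(r)}n$, whenever the right side is defined. For $b=1$ this forces $r\ge\log^*n-O(1)$. Section \ref{model} transfers these bounds to the other two models.

Proposition \ref{upper} gives the upper bound in part 1. For part 2, take the largest $r$ with $\log^{(r)}n\ge C$, so that $r\le\log^*n$ and $\log^{(r)}n<e^C$. The first round of the protocol then uses $O(1)$ bits per agent, and can be spread over $O(1)$ rounds of bandwidth one. If there is no such $r\ge2$, then $n$ is bounded and repetition suffices.\eproof

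\end{document}
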